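\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,cite}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{framework}[theorem]{Framework}
\newtheorem{notation}[theorem]{Notation}

\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sqL}{(-\Delta)^{\frac12}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\UVG}{\mathrm{UVG}(V)}
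\newcommand{\HKE}{\mathrm{HKE}(\Psi)}
\newcommand{\Grad}{\mathrm{Grad}(\Psi)}

\title{A short proof of the Riesz inequality on\\ eventually Gaussian local trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudoin, A.~Chen and L.~Chen proved that the Riesz transform $\cR=\partial(-\Delta)^{-\frac12}$ of a uniform local tree is bounded from $L^p(\cT,m)$ to $L^p(\cS,\nu)$ for $2\le p<\infty$, where the length measure $\nu$ may be singular with respect to $m$. They assume uniform volume growth, two-sided and gradient bounds for the heat kernel, and a scale function that is Gaussian at infinity and is either Gaussian or subject to a Dini condition near zero. We give a short proof of their theorem, which needs no assumption near zero. It rests on one good-$\lambda$ inequality, in which the level sets of the gradient are measured by $\nu$ and those of Calder\'on's maximal function by $m$. The space is not discretized, and small and large scales are treated together.
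\end{abstract}

\tableofcontents

\section{Introduction}

The classical Riesz transform $\nabla(-\Delta)^{-\frac12}$ is bounded on $L^p(\mathbb R^n)$ for $1<p<\infty$, and Strichartz \cite{Str83} asked how much of this survives on a complete Riemannian manifold. By a theorem of Bakry \cite{Bak87}, all of it does when the Ricci curvature is non-negative. The range $1<p\le2$ was obtained by Coulhon and Duong \cite{CD99} from volume doubling and a Gaussian upper bound, and recently by R.~Chen, Jiang, B.~Li and H.-Q.~Li \cite{CJLL26} without these assumptions.

Above $p=2$, some regularity of the heat semigroup is needed. Auscher, Coulhon, Duong and Hofmann \cite{ACDH04} derived the Riesz inequality from gradient bounds for the semigroup, on doubling manifolds with a Poincar\'e inequality; see also \cite{CJKS20} for Dirichlet spaces with a carr\'e du champ. P.~Chen, Duong, J.~Li and Yan \cite{CDLY26} have now shown that on a complete manifold the domination $|\nabla e^{t\Delta}u|^2\le Ce^{t\Delta}|\nabla u|^2$ suffices. All these arguments estimate $|\nabla u|^2$ in the space $L^{p/2}$ of the reference measure.

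Fractal geometry changes the picture. When it occurs at large scales, as on Vicsek manifolds, the Riesz inequality can fail for every $p>2$ \cite{CCFR17}; see \cite{BCC26b} for what replaces it on Ahlfors regular trees. When it occurs at small scales, the energy of a function may have no density with respect to the reference measure. Baudoin, A.~Chen and L.~Chen \cite{BCC26a} nevertheless proved the Riesz inequality for $p\ge2$ on a class of spaces of this second kind. Our purpose is to give a simpler proof of their theorem. We keep their setting, whose terms are explained in Section~\ref{s.prelim}.

\begin{framework}\label{f.main}
The following objects are fixed throughout.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*,itemsep=2pt]
\item An unbounded, proper, geodesic, separable uniform local tree $(\cT,d)$, with skeleton $\cS$, length measure $\nu$, and the weak gradient $\partial$ of some orientation.
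\item A Radon measure $m$ on $\cT$ with uniform volume growth $\UVG$.
\item The canonical strongly local regular Dirichlet form $(\cE,\cF)$ on $L^2(\cT,m)$, its generator $\Delta\le0$, its semigroup $P_t=e^{t\Delta}$, and its Riesz transform $\cR=\partial(-\Delta)^{-\frac12}$.
\end{enumerate}
\end{framework}

\begin{definition}
For $1<p<\infty$, the \emph{Riesz inequality} and the \emph{reverse Riesz inequality} are the statements that, for some finite $C$,
\begin{align}
\|\cR f\|_{L^p(\nu)}&\le C\|f\|_{L^p(m)}&&\text{for all }f\in L^2(m)\cap L^p(m),\tag{$\mathrm R_p$}\\
\|\sqL u\|_{L^p(m)}&\le C\|\partial u\|_{L^p(\nu)}&&\text{for all }u\in\cF.\tag{$\mathrm{RR}_p$}
\end{align}
\end{definition}

The two-sided bounds $\HKE$ and the gradient bound $\Grad$ for the heat kernel are recalled in Definition~\ref{d.heat}. They involve a \emph{scale function}, that is, an increasing homeomorphism $\Psi$ of $(0,\infty)$ with
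\[
C^{-1}(R/r)^{\beta_1}\le\Psi(R)/\Psi(r)\le C(R/r)^{\beta_2},\qquad 0<r\le R,
\]
for some $C>1$ and $1<\beta_1\le\beta_2<\infty$. We prove the following theorem.

\begin{theorem}\label{t.main}
In Framework~\ref{f.main}, let $\HKE$ and $\Grad$ hold, and let $\Psi$ be eventually Gaussian: for some $R_*,C\in(0,\infty)$,
\begin{equation}\label{e.Ginf}\tag{$\mathrm G_\infty$}
\Psi(r)\le Cr^2\qquad\text{whenever }r\ge R_*.
\end{equation}
Then $(\mathrm R_p)$ holds for all $p\in[2,\infty)$, and $(\mathrm{RR}_q)$ holds for all $q\in(1,2]$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=2pt]
\item Theorem~\ref{t.main} contains \cite[Theorem~1.3]{BCC26a}, which assumes in addition that either
\[
\int_0^1\Big(\frac{\Psi(r)}{r^2}\Big)^{\frac12-\frac1s}\frac{\dif r}{r}<\infty\ \text{ for some }s>2,
\qquad\text{or}\qquad\Psi(r)\asymp r^2\ \text{ near }0.
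\]
It also covers the intermediate scales, such as $\Psi(r)\asymp r^2/\log(e/r)$ near zero, that were left open in \cite[Remark~1.4(d)]{BCC26a}.
\item By \cite[Theorem~1.5]{BCC26a}, neither range of exponents can be enlarged unless $\Psi(r)\asymp r^2$ near zero. We do not use or reprove that converse.
\end{enumerate}
\end{remark}

The proof in \cite{BCC26a} has three parts. Under the Dini condition, $\cR(I-P_1)$ is bounded by an absolutely convergent integral. The operator $\cR P_1$ is bounded by running the argument of \cite{ACDH04} on a graph approximating $\cT$; this requires cutoff functions, time derivatives of the heat kernel, energy estimates on cells, a graph Poincar\'e inequality, and a transfer back to $L^p(\nu)$. In the locally Gaussian case one shows that $m\asymp\nu$ and invokes \cite[Theorem~1.9]{CJKS20}.

The argument of \cite{ACDH04} does not apply as it stands on $\cT$ itself. One cannot average against $\nu$, which may give infinite mass to every ball. One can form the Hardy--Littlewood maximal function $M\mu_u$ of the energy measure $\mu_u=|\partial u|^2\nu$ relative to $m$, but it is not in $L^{p/2}(m)$ when $\mu_u$ is singular and non-zero. We use instead the maximal function
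\begin{equation}\label{e.N}
Nu(x):=\sup_{B=B(y,r)\ni x}\ \frac1r\fint_B|u-u_B|\dif m,\qquad x\in\cT,
\end{equation}
in which no gradient appears. The proof then runs as follows.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=2pt]
\item The function $Nu$ is large enough to dominate $|\partial u|$ $\nu$-a.e., and small enough to satisfy a weak $L^2(m)$ bound in terms of $\cE(u,u)$ (Lemmas~\ref{l.dom} and~\ref{l.weak}).
\item On any ball, $u$ is a Lipschitz function plus a function of controlled energy (Lemma~\ref{l.split}).
\item These facts give a good-$\lambda$ inequality (Proposition~\ref{p.good}) for the sum
\begin{equation}\label{e.D}
D_u(\lambda):=m(\{Nu>\lambda\})+\nu(\{|\partial u|>\lambda\}).
\end{equation}
Its covering argument involves only $m$. The only bound needed for $\nu$ is Chebyshev's inequality.
\end{enumerate}
Beyond the setting and textbook analysis, the proof quotes one result, the $L^2$ Poincar\'e inequality implied by $\HKE$. It is quoted in \cite{BCC26a} as well.

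Most of the tools are old. The good-$\lambda$ scheme based on $I=P_t+(I-P_t)$, including the subtraction of a mean value under $P_t$, is that of \cite{ACDH04}, which builds on Martell \cite{Mar04}. Local approximation by Lipschitz functions as a route to $L^p$ gradient bounds is familiar from Caffarelli and Peral \cite{CP98}; see also Shen \cite{She05}. The integral formula for $(-\Delta)^{-\frac12}(I-P_t)$ is used in \cite{CD99,BCC26a}. The operator $N$ goes back to Calder\'on \cite{Cal72} and to DeVore and Sharpley \cite{DS84}; see \cite{HK98,BD10} for metric spaces and manifolds. Our contribution is to run the scheme on the quantity \eqref{e.D}.

Section~\ref{s.prelim} contains the definitions and some elementary facts. Section~\ref{s.heat} establishes step (a), and Section~\ref{s.riesz} carries out steps (b) and (c).

\begin{notation}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=2pt]
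\item Balls $B=B(x,r)$ are open, with $0<r<\infty$, and $u_B=\fint_Bu\dif m$ is the mean of $u$ on $B$ with respect to $m$. Functions are real-valued.
\item $\Lip(u;B):=\sup\{|u(y)-u(y')|/d(y,y'):y,y'\in B,\ y\ne y'\}$.
\item Positive constants $C,c$ may vary between occurrences. They depend only on the space and on the data in the hypotheses. Dependence on $p$ is shown by a subscript.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{s.prelim}

The definitions below are those of \cite[Section~2]{BCC26a}.

\subsection{Local trees and the weak gradient}

The space $(\cT,d)$ is a \emph{uniform local tree} if all balls of some fixed radius $\iota>0$ are real trees. A \emph{chart} is an isometric embedding $\gamma$ of an interval $[0,\ell]$ into such a ball. The \emph{skeleton} $\cS$ is the union of the open arcs $\gamma((0,\ell))$, and an \emph{orientation} is a sequence of charts $(\gamma_n)$ whose open arcs cover $\cS$. The \emph{length measure} $\nu$ is carried by $\cS$ and agrees with arc length on each chart.

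A continuous function $u$ is \emph{absolutely continuous} if $u\circ\gamma$ is so for every chart $\gamma$. Its \emph{weak gradient} is defined $\nu$-a.e.\ by $\partial u(y)=(u\circ\gamma_n)'(\gamma_n^{-1}(y))$, where $\gamma_n$ is the first chart of the orientation whose open arc contains $y$. In particular, for $\nu$-a.e.\ $y$,
\begin{equation}\label{e.gradlip}
|\partial u(y)|\le\Lip(u;B)\qquad\text{for every ball }B\ni y.
\end{equation}
For any chart $\gamma$, the map $\gamma_n^{-1}\circ\gamma$ is an isometry between subsets of $\mathbb R$. Comparing difference quotients at the non-isolated points of its domain gives $|(u\circ\gamma)'|=|\partial u|\circ\gamma$ almost everywhere. A geodesic is a finite concatenation of charts, so
\begin{equation}\label{e.ftc}
|u(y)-u(y')|\le\int_\gamma|\partial u|\dif\nu\qquad\text{for every geodesic $\gamma$ from $y$ to $y'$.}
\end{equation}

\subsection{Volume growth and maximal functions}

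Condition $\UVG$ asks for an increasing function $V$, positive on $(0,\infty)$, and a constant $C_V$ such that
\[
C_V^{-1}V(r)\le m(B(x,r))\le C_VV(r),\qquad V(2r)\le C_VV(r)\qquad(x\in\cT,\ r>0).
\]
Let $r\le R$. A geodesic of length $R$ contains the centres of at least $R/(2r)$ disjoint balls of radius $r$, all lying in one ball of radius $2R$. Hence
\begin{equation}\label{e.rvd}
V(r)/r\le CV(R)/R,\qquad0<r\le R.
\end{equation}
In particular, $V(R)\to\infty$ as $R\to\infty$, and $m(\cT)=\infty$.

For a finite Borel measure $\mu$ and a function $f\in L^2(m)$, put
\[
M\mu(x):=\sup_{B\ni x}\frac{\mu(B)}{m(B)},\qquad M_2f(x):=\sup_{B\ni x}\Big(\fint_Bf^2\dif m\Big)^{\frac12}.
\]
Since balls are open, $M\mu$, $M_2f$ and $Nf$ are lower semicontinuous. Since $m$ is doubling, the maximal theorem gives
\begin{equation}\label{e.HL}
m(\{M\mu>\lambda\})\le C\lambda^{-1}\mu(\cT),\qquad\|M_2f\|_{L^p(m)}\le C_p\|f\|_{L^p(m)}\quad(p>2);
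\end{equation}
see \cite[Theorem~2.2]{Hei01}, whose proof of the weak bound applies equally to measures.

\begin{lemma}\label{l.cover}
Every open set $\Omega$ with $m(\Omega)<\infty$ is covered by countably many balls $B(z_i,r_i)$ such that $z_i\notin\Omega$ and $\sum_iV(r_i)\le Cm(\Omega)$.
\end{lemma}

\begin{proof}
For $x\in\Omega$, the ball with centre $x$ and radius $\dist(x,\cT\setminus\Omega)$ lies in $\Omega$. These radii are bounded, because $V(R)\to\infty$. The $5r$-covering lemma \cite[Theorem~1.2]{Hei01} selects among these balls countably many disjoint ones, $B(x_i,s_i)$, such that the balls $B(x_i,5s_i)$ cover $\Omega$. Choose $z_i\in B(x_i,2s_i)\setminus\Omega$ and put $r_i=7s_i$. Then $B(x_i,5s_i)\subset B(z_i,r_i)$ and $V(r_i)\le Cm(B(x_i,s_i))$.
\end{proof}

\subsection{The Dirichlet form and the Riesz transform}

The space $\cF$ consists of those $u\in L^2(m)$ that have an absolutely continuous version with $\partial u\in L^2(\nu)$. We always use this version. The canonical form is $\cE(u,v)=\int\partial u\,\partial v\dif\nu$, and by the product rule the energy measure of $u$ is $\mu_u=|\partial u|^2\nu$. The domain of $\sqL$ is $\cF$, and
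\[
\|\sqL u\|_{L^2(m)}^2=\cE(u,u)=\|\partial u\|_{L^2(\nu)}^2.
\]
A function in $\cF$ with zero energy is constant by \eqref{e.ftc}, and so vanishes, as $m(\cT)=\infty$. Thus $\Delta$ is injective. By the spectral theorem, $\sqL$ has dense range and $P_t\to0$ strongly in $L^2(m)$ as $t\to\infty$. The \emph{Riesz transform} is the unique linear isometry $\cR:L^2(m)\to L^2(\nu)$ with $\cR\sqL u=\partial u$ for all $u\in\cF$.

For $t>0$, let $S_t:=(-\Delta)^{-\frac12}(I-P_t)$. By spectral calculus, $S_t$ maps $L^2(m)$ into $\cF$, and
\begin{equation}\label{e.S}
\sqL S_tf=f-P_tf\quad(f\in L^2(m)),\qquad S_t\sqL u=u-P_tu\quad(u\in\cF).
\end{equation}
The function $k_t(s):=\pi^{-\frac12}\big(s^{-\frac12}-(s-t)^{-\frac12}\one_{\{s>t\}}\big)$ has Laplace transform $\lambda^{-\frac12}(1-e^{-t\lambda})$. The integral of $|k_t|$ over each of $(0,t)$ and $(t,\infty)$ is $2\sqrt{t/\pi}$. Therefore
\begin{equation}\label{e.Sint}
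S_tf=\int_0^\infty k_t(s)P_sf\dif s\ \text{ in }L^2(m),\qquad\int_0^\infty|k_t(s)|\dif s=4\sqrt{t/\pi}.
\end{equation}

\section{Consequences of the heat kernel estimates}\label{s.heat}

As in \cite{BCC26a}, the hypotheses refer to the jointly continuous symmetric kernel $p_t(x,y)$ of $P_t$. (A continuous version exists under volume doubling and $\HKE$; see \cite[Theorem~3.1]{BGK12}.) We write $p_{t,x}=p_t(x,\cdot)$, and note that $p_{t,x}=P_{t/2}\,p_{t/2,x}\in\cF$.

\begin{definition}\label{d.heat}
Let $\Phi(R,t):=\sup_{r>0}\big(R/r-t/\Psi(r)\big)$, and write $\rho=\Psi^{-1}(t)$. Condition $\HKE$ means that, for some $C,c,\delta>0$, all $t>0$ and $m\otimes m$-a.e.\ $(x,y)$,
\[
p_t(x,y)\le\frac{Ce^{-c\Phi(d(x,y),t)}}{m(B(x,\rho))},\qquad\text{and}\qquad p_t(x,y)\ge\frac{c}{m(B(x,\rho))}\ \text{ if }d(x,y)\le\delta\rho.
\]
Condition $\Grad$ means that, for some $C,c>0$, all $t>0$ and $m$-a.e.\ $x$,
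\[
|\partial p_{t,x}(y)|\le\frac{Ce^{-c\Phi(d(x,y),t)}}{\rho\,m(B(x,\rho))}\qquad\text{for $\nu$-a.e.\ }y.
\]
\end{definition}

\emph{From now on, the hypotheses of Theorem~\ref{t.main} are in force.} Taking $r=\rho$ in the supremum gives $\Phi(R,t)\ge R/\rho-1$. Hence, for $t=\Psi(\rho)$,
\begin{gather}
\frac{c}{V(\rho)}\one_{\{d(x,y)<\delta\rho\}}\le p_t(x,y)\le\frac{C}{V(\rho)}e^{-c\,d(x,y)/\rho},\label{e.hk}\\
|\partial p_{t,x}(y)|\le\frac{C}{\rho V(\rho)}e^{-c\,d(x,y)/\rho}.\label{e.grad}
\end{gather}
By continuity, \eqref{e.hk} holds for all $x,y$. The bound \eqref{e.grad} holds outside the same null sets as $\Grad$.

The following bound on $\Psi$ is known (see \cite[Remark~1.4(c)]{BCC26a}), but we include a direct proof.

\begin{lemma}\label{l.scale}
We have $\Psi(r)\le Cr^2$ for all $r>0$.
\end{lemma}

\begin{proof}
By \eqref{e.Ginf} and the monotonicity of $\Psi$, we may assume $r\le1$. Fix $x\in\cT$, and put $t=\Psi(r)$ and $g=p_{t,x}$. Since $\lambda e^{-t\lambda}\le1/t$ for $\lambda\ge0$,
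\[
\cE(g,g)\le t^{-1}\|p_{t/2,x}\|_{L^2(m)}^2=t^{-1}p_t(x,x)\le\frac{C}{tV(r)}.
\]
Take $y$ with $d(x,y)=Ar$. If $A$ is a large enough constant, then $g(x)-g(y)\ge c/V(r)$ by \eqref{e.hk}. On the other hand, $|g(x)-g(y)|^2\le Ar\,\cE(g,g)$ by \eqref{e.ftc} and the Cauchy--Schwarz inequality. Thus $t\le CrV(r)$, and $V(r)\le Cr$ by \eqref{e.rvd}.
\end{proof}

\subsection{Lipschitz estimates of the semigroup}

For $g\in L^2(m)+L^\infty(m)$, we define $P_tg(y)=\int p_t(x,y)g(x)\dif m(x)$ at every point $y$. The gradient bound is used only through the next lemma.

\begin{lemma}\label{l.lip}
Let $z\in\cT$, $r,\rho>0$ and $g\in L^2(m)+L^\infty(m)$. If $\rho=r$, or if $g$ vanishes on $B(z,4r)$, then
\[
\Lip\big(P_{\Psi(\rho)}g;B(z,r)\big)\le\frac Cr\sum_{k=0}^\infty4^{-k}\fint_{B(z,2^k\rho)}|g|\dif m.
\]
\end{lemma}

\begin{proof}
Let $t=\Psi(\rho)$, and let $c$ be the constant in \eqref{e.grad}. We claim that
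\[
\rho^{-1}e^{-c\,d(x,\xi)/\rho}\le Cr^{-1}e^{-c\,d(x,z)/(4\rho)}\qquad\text{if }\xi\in B(z,2r)\text{ and }g(x)\ne0.
\]
When $\rho=r$, this follows from $d(x,\xi)\ge d(x,z)-2r$. In the other case $d(x,z)\ge4r$, so $d(x,\xi)\ge r+d(x,z)/4$, and we use $\rho^{-1}e^{-cr/\rho}\le(cr)^{-1}$.

A geodesic between two points $y,y'\in B(z,r)$ stays in $B(z,2r)$. Apply \eqref{e.ftc} to $p_{t,x}$, use \eqref{e.grad} and the claim, and integrate against $|g(x)|\dif m(x)$. This gives
\[
|P_tg(y)-P_tg(y')|\le\frac{C\,d(y,y')}{r}\cdot\frac1{V(\rho)}\int e^{-c\,d(x,z)/(4\rho)}|g(x)|\dif m(x).
\]
Split the integral over $B(z,\rho)$ and the annuli $B(z,2^k\rho)\setminus B(z,2^{k-1}\rho)$, $k\ge1$. The lemma follows, since $m(B(z,2^k\rho))\le C_V^{k+1}V(\rho)$ and $C_V^{k+1}\exp(-c2^{k-3})\le C4^{-k}$.
\end{proof}

In particular, $P_tg$ is continuous. We also recover the standard fact that $P_t1=1$. Indeed, the functions $P_t1$ decrease with $t$ and, by \eqref{e.hk}, have a common positive lower bound. Lemma~\ref{l.lip} gives $\Lip(P_{\Psi(r)}1;B(z,r))\le C/r$, so their limit as $t\to\infty$ is a constant $h>0$. Letting $s\to\infty$ in $P_tP_s1=P_{t+s}1$ yields $hP_t1=h$.

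\begin{lemma}\label{l.dom}
There is a constant $C_1$ such that, for all $u\in\cF$, $z\in\cT$ and $r>0$,
\begin{equation}\label{e.lipN}
\Lip\big(P_{\Psi(r)}u;B(z,r)\big)\le C_1Nu(z).
\end{equation}
Moreover, $|\partial u|\le C_1Nu$ holds $\nu$-almost everywhere.
\end{lemma}

\begin{proof}
Let $B_k=B(z,2^kr)$. By doubling, for $k\ge1$,
\[
|u_{B_k}-u_{B_{k-1}}|\le C\fint_{B_k}|u-u_{B_k}|\dif m\le C2^krNu(z).
\]
Summing these bounds gives $\fint_{B_k}|u-u_{B_0}|\dif m\le C2^krNu(z)$ for all $k\ge0$. As the semigroup preserves constants, Lemma~\ref{l.lip} with $\rho=r$ and $g=u-u_{B_0}$ proves \eqref{e.lipN}.

By \eqref{e.gradlip} and \eqref{e.lipN}, for each $t>0$ we have $|\partial P_tu|\le C_1Nu$ $\nu$-a.e. As $t\downarrow0$, the functions $\partial P_tu=\cR P_t\sqL u$ converge to $\partial u$ in $L^2(\nu)$. Passing to an almost everywhere convergent subsequence proves the second assertion.
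\end{proof}

\subsection{Poincar\'e inequality and a weak type estimate}

For a strongly local regular Dirichlet form on a space with precompact balls, volume doubling and reverse doubling (here \eqref{e.rvd}), the estimates $\HKE$ imply the Poincar\'e inequality with scale $\Psi$. This is part of \cite[Theorem~1.2]{GHL15}; see also \cite[Remark~2.9(b)]{KM20}. In our setting it reads as follows.

\begin{proposition}[\cite{GHL15}]\label{p.PI}
There are constants $C,A\ge1$ such that, for every $w\in\cF$ and every ball $B=B(y,r)$,
\[
\int_B|w-w_B|^2\dif m\le C\Psi(r)\,\mu_w(B(y,Ar)).
\]
\end{proposition}

\begin{lemma}\label{l.weak}
For all $w\in\cF$ and $\lambda>0$, the quantity \eqref{e.D} satisfies $D_w(\lambda)\le C\lambda^{-2}\cE(w,w)$.
\end{lemma}

\begin{proof}
For $B=B(y,r)$, the Cauchy--Schwarz inequality, Proposition~\ref{p.PI} and doubling give
\[
\Big(\frac1r\fint_B|w-w_B|\dif m\Big)^2\le C\,\frac{\Psi(r)}{r^2}\,\frac{\mu_w(B(y,Ar))}{m(B(y,Ar))}.
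\]
Hence $(Nw)^2\le CM\mu_w$ by Lemma~\ref{l.scale}. Since $\mu_w(\cT)=\cE(w,w)$, the first term of $D_w(\lambda)$ is controlled by \eqref{e.HL}, and the second by Chebyshev's inequality.
\end{proof}

\section{Boundedness of the Riesz transform}\label{s.riesz}

\subsection{Lipschitz approximation on a ball}

\begin{lemma}\label{l.split}
Let $u\in\cF$ and $f=\sqL u$. For every ball $B=B(z,r)$ there is $w\in\cF$ such that
\[
\cE(w,w)\le CV(r)M_2f(z)^2\qquad\text{and}\qquad\Lip(u-w;B)\le C\big(Nu(z)+M_2f(z)\big).
\]
\end{lemma}

\begin{proof}
Put $t=\Psi(r)$, $f_1=f\one_{B(z,4r)}$, $f_2=f-f_1$ and $w=S_tf_1$. By \eqref{e.S},
\[
\cE(w,w)=\|(I-P_t)f_1\|_{L^2(m)}^2\le\|f_1\|_{L^2(m)}^2\le CV(r)M_2f(z)^2,
\]
and $u-w=P_tu+S_tf_2$. The term $P_tu$ is handled by \eqref{e.lipN}. Since $f_2$ vanishes on $B(z,4r)$, Lemma~\ref{l.lip} gives $\Lip(P_sf_2;B)\le Cr^{-1}M_2f(z)$ for \emph{every} $s>0$. By Fubini's theorem, the formula \eqref{e.Sint} for $S_tf_2$ holds pointwise $m$-a.e., and so on a dense set. As $S_tf_2$ is continuous, we obtain
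\[
\Lip(S_tf_2;B)\le\frac CrM_2f(z)\int_0^\infty|k_t(s)|\dif s\le C\frac{\sqrt{\Psi(r)}}{r}M_2f(z)\le CM_2f(z),
\]
where the last step uses Lemma~\ref{l.scale}.
\end{proof}

\subsection{A good-\texorpdfstring{$\lambda$}{lambda} inequality for two measures}

\begin{proposition}\label{p.good}
There are constants $K,C_0\ge1$ such that, for all $u\in\cF$, $\lambda>0$ and $\varepsilon\in(0,1)$, with $f=\sqL u$,
\[
D_u(K\lambda)\le C_0\varepsilon^2\Big(D_u(\lambda)+m(\{M_2f>\varepsilon\lambda\})\Big).
\]
\end{proposition}

\begin{proof}
The set
\[
\Omega:=\{Nu>\lambda\}\cup\{M_2f>\varepsilon\lambda\}
\]
is open, and $m(\Omega)<\infty$ by Lemma~\ref{l.weak} and \eqref{e.HL}. It suffices to show that $D_u(K\lambda)\le C_0\varepsilon^2m(\Omega)$.

Consider a ball $B=B(z,r)$ with $z\notin\Omega$, so that $Nu(z)\le\lambda$ and $M_2f(z)\le\varepsilon\lambda$. Lemma~\ref{l.split}, applied on $B(z,3r)$, provides $w\in\cF$ with
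\begin{equation}\label{e.w}
\cE(w,w)\le C\varepsilon^2\lambda^2V(r),\qquad\Lip\big(u-w;B(z,3r)\big)\le C\lambda.
\end{equation}
We claim that, for some constant $C_2$,
\begin{equation}\label{e.local}
|\partial u|\le C_2\lambda+|\partial w|\quad\nu\text{-a.e.\ on }B,\qquad Nu\le C_2\lambda+Nw\quad\text{on }B.
\end{equation}
The first bound follows from \eqref{e.gradlip} and \eqref{e.w}. For the second, let $x\in B$ and let $B'\ni x$ be a ball of radius $s$. If $s\le r$, then $B'\subset B(z,3r)$, so
\[
\frac1s\fint_{B'}|u-u_{B'}|\dif m\le2\Lip(u-w;B')+Nw(x)\le C\lambda+Nw(x).
\]
If $s>r$, then $B'\subset B'':=B(z,3s)$ and $m(B'')\le Cm(B')$, so
\[
\frac1s\fint_{B'}|u-u_{B'}|\dif m\le\frac2s\fint_{B'}|u-u_{B''}|\dif m\le CNu(z)\le C\lambda.
\]
This proves \eqref{e.local}.

Put $K=1+\max(C_1,C_2)$. By \eqref{e.local}, Lemma~\ref{l.weak} and \eqref{e.w},
\begin{equation}\label{e.oneball}
m(B\cap\{Nu>K\lambda\})+\nu(B\cap\{|\partial u|>K\lambda\})\le D_w(\lambda)\le C\varepsilon^2V(r).
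\end{equation}
The set $\{Nu>K\lambda\}$ lies in $\Omega$. By Lemma~\ref{l.dom}, so does $\{|\partial u|>K\lambda\}$, up to a $\nu$-null set. Summing \eqref{e.oneball} over the cover of $\Omega$ from Lemma~\ref{l.cover}, we obtain $D_u(K\lambda)\le C_0\varepsilon^2m(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Since $\cR$ is an isometry, $(\mathrm R_2)$ holds. Let $2<p<\infty$, let $u\in\cF$, and put $f=\sqL u$. For $a>0$, the integral
\[
J(a):=p\int_0^a\lambda^{p-1}D_u(\lambda)\dif\lambda
\]
is finite by Lemma~\ref{l.weak}, because $p>2$. Proposition~\ref{p.good} gives
\[
J(a)\le J(Ka)=K^p\,p\int_0^a\lambda^{p-1}D_u(K\lambda)\dif\lambda
\le C_0K^p\varepsilon^2\Big(J(a)+\varepsilon^{-p}\|M_2f\|_{L^p(m)}^p\Big).
\]
Choose $\varepsilon$ so that $C_0K^p\varepsilon^2=\frac12$. Then $J(a)\le\varepsilon^{-p}\|M_2f\|_{L^p(m)}^p$. Letting $a\to\infty$ and using \eqref{e.HL}, we arrive at
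\begin{equation}\label{e.final}
\|Nu\|_{L^p(m)}+\|\partial u\|_{L^p(\nu)}\le C_p\|\sqL u\|_{L^p(m)},\qquad u\in\cF.
\end{equation}

Now let $g\in L^2(m)\cap L^p(m)$, and apply \eqref{e.final} to $u=S_tg$. By \eqref{e.S} and the contractivity of $P_t$ on $L^p(m)$,
\[
\|\cR(g-P_tg)\|_{L^p(\nu)}=\|\partial S_tg\|_{L^p(\nu)}\le C_p\|g-P_tg\|_{L^p(m)}\le2C_p\|g\|_{L^p(m)}.
\]
As $t\to\infty$, we have $\cR(g-P_tg)\to\cR g$ in $L^2(\nu)$. Fatou's lemma along a subsequence yields $(\mathrm R_p)$.

The reverse inequality follows by the usual duality argument (cf.\ \cite[Proposition~2.1]{CD03}). Let $1<q\le2$ and $p=q/(q-1)$. For $u\in\cF$ and $g\in L^2(m)\cap L^p(m)$, the isometry property and $(\mathrm R_p)$ give
\[
\Big|\int g\,\sqL u\dif m\Big|=\Big|\int\cR g\,\partial u\dif\nu\Big|\le C_p\|g\|_{L^p(m)}\|\partial u\|_{L^q(\nu)}.
\]
Taking the supremum over such $g$ with $\|g\|_{L^p(m)}\le1$ proves $(\mathrm{RR}_q)$.
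\end{proof}

\begin{thebibliography}{ACDH04}

\bibitem[ACDH04]{ACDH04} P.~Auscher, T.~Coulhon, X.~T.~Duong and S.~Hofmann, \emph{Riesz transform on manifolds and heat kernel regularity}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 911--957.

\bibitem[BD10]{BD10} N.~Badr and G.~Dafni, \emph{An atomic decomposition of the Haj{\l}asz Sobolev space $M^1_1$ on manifolds}, J. Funct. Anal. \textbf{259} (2010), 1380--1420.

\bibitem[Bak87]{Bak87} D.~Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem[BGK12]{BGK12} M.~T.~Barlow, A.~Grigor'yan and T.~Kumagai, \emph{On the equivalence of parabolic Harnack inequalities and heat kernel estimates}, J. Math. Soc. Japan \textbf{64} (2012), 1091--1146.

\bibitem[BCC26a]{BCC26a} F.~Baudoin, A.~Chen and L.~Chen, \emph{Riesz transform on eventually Gaussian local trees}, arXiv:2609.34331, 2026.

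\bibitem[BCC26b]{BCC26b} F.~Baudoin, A.~Chen and L.~Chen, \emph{Riesz transform on Ahlfors regular metric trees}, arXiv:2609.33858, 2026.

\bibitem[CP98]{CP98} L.~A.~Caffarelli and I.~Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem[Cal72]{Cal72} A.~P.~Calder\'on, \emph{Estimates for singular integral operators in terms of maximal functions}, Studia Math. \textbf{44} (1972), 563--582.

\bibitem[CCFR17]{CCFR17} L.~Chen, T.~Coulhon, J.~Feneuil and E.~Russ, \emph{Riesz transform for $1\le p\le2$ without Gaussian heat kernel bound}, J. Geom. Anal. \textbf{27} (2017), 1489--1514.

\bibitem[CDLY26]{CDLY26} P.~Chen, X.~T.~Duong, J.~Li and L.~Yan, \emph{Riesz transforms on complete Riemannian manifolds for $p>2$}, arXiv:2611.35488, 2026.

\bibitem[CJLL26]{CJLL26} R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503, 2026.

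\bibitem[CD99]{CD99} T.~Coulhon and X.~T.~Duong, \emph{Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1151--1169.

\bibitem[CD03]{CD03} T.~Coulhon and X.~T.~Duong, \emph{Riesz transform and related inequalities on noncompact Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{56} (2003), 1728--1751.

\bibitem[CJKS20]{CJKS20} T.~Coulhon, R.~Jiang, P.~Koskela and A.~Sikora, \emph{Gradient estimates for heat kernels and harmonic functions}, J. Funct. Anal. \textbf{278} (2020), 108398.

\bibitem[DS84]{DS84} R.~A.~DeVore and R.~C.~Sharpley, \emph{Maximal functions measuring smoothness}, Mem. Amer. Math. Soc. \textbf{47} (1984), no.~293.

\bibitem[GHL15]{GHL15} A.~Grigor'yan, J.~Hu and K.-S.~Lau, \emph{Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces}, J. Math. Soc. Japan \textbf{67} (2015), 1485--1549.

\bibitem[HK98]{HK98} P.~Haj{\l}asz and J.~Kinnunen, \emph{H\"older quasicontinuity of Sobolev functions on metric spaces}, Rev. Mat. Iberoamericana \textbf{14} (1998), 601--622.

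\bibitem[Hei01]{Hei01} J.~Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Universitext, Springer, 2001.

\bibitem[KM20]{KM20} N.~Kajino and M.~Murugan, \emph{On singularity of energy measures for symmetric diffusions with full off-diagonal heat kernel estimates}, Ann. Probab. \textbf{48} (2020), 2920--2951.

\bibitem[Mar04]{Mar04} J.~M.~Martell, \emph{Sharp maximal functions associated with approximations of the identity in spaces of homogeneous type and applications}, Studia Math. \textbf{161} (2004), 113--145.

\bibitem[She05]{She05} Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 173--197.

\bibitem[Str83]{Str83} R.~S.~Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

\end{thebibliography}

\end{document}
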